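\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Rr}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Poi}{{\rm Pois}}
\newcommand{\Pn}{{\rm Pn}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\diag}{{\rm diag}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The exact cost of tangent perturbations]{The exact cost of tangent perturbations in discrete and continuous time Poisson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

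\begin{abstract}
At any point of positive rank of a Poisson manifold, regular or not, we determine which changes of the derivative of a Poisson diffeomorphism can be made inside a small ball of radius $r$, and how large in the $C^1$ norm the perturbation has to be. A change that acts trivially on the normal space to the symplectic leaf costs exactly its own norm. A change that acts there by a nontrivial inner automorphism costs asymptotically an explicit constant times $1/r$. No other change is possible. In particular the Franks lemma holds with $\delta=\varepsilon$, for every $\varepsilon>0$, on the largest possible group. We prove a corresponding trichotomy for $C^2$ Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Franks lemma~\cite{Franks} turns a perturbation of size $\delta$ of the derivative of a diffeomorphism, at finitely many points, into a perturbation of $C^1$ size $\varepsilon$ of the diffeomorphism itself. It is useful because $\delta$ does not depend on how small the support of the perturbation is required to be.

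Several conservative versions are known. For volume-preserving maps see Bonatti, D\'iaz and Pujals~\cite{BDP}, and Teixeira~\cite{Teixeira}, where $\delta$ is linear in $\varepsilon$ for small $\varepsilon$. Buzzi, Crovisier and Fisher~\cite[Theorem 3.1]{BCF} treat volume-preserving and symplectic maps with $\delta=\varepsilon/2$ for small $\varepsilon$. They also control the inverse and linearize the map locally. For contact maps there are constraints that prevent a direct use of the lemma (cf.~\cite{GH}).

The Poisson case is due to Alishah and Lopes Dias~\cite{ALD}. They assume that the rank is constant and realize small perturbations of the symplectic block of the derivative, with $\delta$ of order $\varepsilon^2$. They point out that the symplectic foliation is an obstruction to a general statement. They also perturb Poincar\'e maps of Hamiltonians, as Vivier~\cite{Vivier} had done on symplectic manifolds. Cardona, Chaidez and Torres de Lizaur~\cite{CCT} observe that the Poisson version is not uniform in the orbit segment, and prove a uniform lemma for three-dimensional volume-preserving flows.

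In this paper we allow singular Poisson structures and perturbations of the whole derivative, of any size, and we compute the least possible $\varepsilon$. At a point of positive rank the answer is governed by the action on the normal space to the leaf. If this action is trivial then $\varepsilon=\delta$, which sharpens the above constants already for symplectic maps. If it is nontrivial there is no Franks lemma. This is so even for the inner automorphisms of the isotropy Lie algebra, although these are derivatives of Hamiltonian diffeomorphisms with arbitrarily small support. We find the exact rate at which their cost blows up. For Hamiltonian flows we obtain the same three regimes, and an estimate that is uniform in the orbit segment. At the zeros of the Poisson structure our result is only partial, and we show that there the answer cannot be read from the Taylor series of the structure.

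Some of our tools are borrowed. Following a path of matrices through nested balls is a technique from~\cite{Gourmelon,BCF}. The differential equation behind our lower bounds is that of linear Poisson holonomy~\cite{GG,Fernandes}. The view of the Franks lemma for flows as a control problem is taken from the work on geodesic flows (see~\cite{LRR}). One optimal bump function comes from the extension theorem of Wells~\cite{Wells}.

\subsection{Organization of the paper}

The main results, Theorems~\ref{thm:maps} and~\ref{thm:flows}, are stated in section~\ref{sec:results}. Section~\ref{sec:prelims} reduces the construction of perturbations to that of paths of matrices, and proves the connectedness lemma responsible for the constant one. Diffeomorphisms are treated in section~\ref{sec:maps} and flows in section~\ref{sec:flows}.

\section{Statement of results}\label{sec:results}

Let $(M,\pi)$ be a smooth Poisson manifold without boundary. We write $\sharp\colon T^*M\to TM$ for the associated bundle map, $X_K=\sharp\,dK$ for the Hamiltonian vector field of $K$, and $\varphi_K^t$ for its flow. The group of $C^1$ diffeomorphisms preserving $\pi$ is $\Poi^1(M)$.

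Fix any Riemannian metric on $M$, with Levi-Civita connection $\nabla$, and an isometric embedding in a Euclidean space. Linear maps carry the operator norm, and
\begin{align*}
\|g-f\|_{C^1}&=\sup_{x\in M}\max\{|g(x)-f(x)|,\ \|D_xg-D_xf\|\},\\
\|K\|_{C^2}&=\sup_{x\in M}\max\{|K(x)|,\ |d_xK|,\ \|(\nabla dK)_x\|\}.
\end{align*}

The tangent space at $p$ to the symplectic leaf is $E_p=\sharp(T_p^*M)$, and the normal space is $N_p=T_pM/E_p$. Its dual $\g_p=\ker\sharp_p$ is the isotropy Lie algebra. If $d_pK=\xi\in\g_p$, then $X_K$ vanishes at $p$ and its linearization induces an endomorphism $\ad^*_\xi$ of $N_p$. Up to the choice of sign this is the coadjoint representation. Let $\Inn_p\subset\GL(N_p)$ be the connected Lie subgroup with Lie algebra $\ad^*(\g_p)$. For $b\in\Inn_p$ put
$$
\ell(b)=\inf\Big\{\sum_{j=1}^m|\xi_j|\colon m\geq1,\ \xi_j\in\g_p,\ b=e^{\ad^*_{\xi_1}}\cdots e^{\ad^*_{\xi_m}}\Big\}.
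$$
Clearly $\ell(b^{-1})=\ell(b)$ and $\|b-I\|\leq e^{C\ell(b)}-1$ for some constant $C$. So $\ell(b)>0$ unless $b=I$.

The linear Poisson group at $p$ is
$$
\Pn_p=\{A\in\GL(T_pM)\colon A\,\sharp_p\,A^*=\sharp_p\}.
$$
Each $A\in\Pn_p$ preserves $E_p$ and induces a map $\bar A\in\GL(N_p)$. Set
$$
G_p=\{A\in\Pn_p\colon \bar A=I\}.
$$

If $f,g\in\Poi^1(M)$ agree at $p$, then $D_pg=D_pf\,A$ for some $A\in\Pn_p$. Let $B_r$ be the open ball of radius $r$ about $p$. The \emph{cost} $c_f(A,r)$ is the infimum of $\|g-f\|_{C^1}$ over all $g\in\Poi^1(M)$ such that
$$
g=f\ \text{ on }(M\setminus B_r)\cup\{p\}
\qquad\text{and}\qquad D_pg=D_pf\,A.
$$
The infimum of the empty set is $\infty$.

\begin{theorem}\label{thm:maps}
Let $p\in M$ with $\pi(p)\neq0$, $f\in\Poi^1(M)$ and $A\in\Pn_p$.
\begin{enumerate}
\item If $\bar A=I$, then for every $r>0$,
$$
c_f(A,r)=\|D_pf\,A-D_pf\|.
$$
\item If $\bar A\in\Inn_p\setminus\{I\}$, then
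$$
\lim_{r\to0}\,r\,c_f(A,r)=\|D_pf\,\sharp_p\|\;\ell(\bar A)\in(0,\infty).
$$
\item If $\bar A\notin\Inn_p$, then $c_f(A,r)=\infty$ for $r<r_0$, where $r_0>0$ does not depend on $f$ or $A$.
\end{enumerate}
The same holds if one only allows $g=f\circ h$ with $h$ a $C^\infty$ Hamiltonian diffeomorphism.
\end{theorem}

As in~\cite{ALD}, let $B_\varepsilon(f,D)$ be the set of $g\in\Poi^1(M)$ with $\|g-f\|_{C^1}<\varepsilon$ and $g=f$ on $D$. The theorem immediately gives the following.

\begin{corollary}\label{cor:Franks}
If $\pi(p)\neq0$, then for every $f\in\Poi^1(M)$ and every $\varepsilon>0$,
\begin{multline*}
\bigcap_V\big\{D_pg\colon g\in B_\varepsilon\big(f,(M\setminus V)\cup\{p\}\big)\big\}\\
=\big\{D_pf\,A\colon A\in G_p,\ \|D_pf\,A-D_pf\|<\varepsilon\big\},
\end{multline*}
where $V$ runs over the neighborhoods of $p$.
\end{corollary}

By using disjoint balls, one can treat any finite set of such points with the same $\varepsilon$. Since $D_pf\,G_p=G_{f(p)}\,D_pf$, the corollary contains \cite[Theorem 2.1]{ALD}, which concerns the block diagonal elements of $G_{f(p)}$ near $I$ on a regular manifold.

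At a regular point $\g_p$ is abelian and case (2) is empty. For an example of (2), take $M=\Rr^2\times\mathfrak{so}(3)^*$ with its standard structures, $p=0$ and $f=\id$. Rotating the second factor by an angle $\theta\in(0,\pi]$ costs $(\theta+o(1))/r$. On $\mathfrak{so}(3)^*$ alone the same rotation has bounded cost, as the next result shows.

\begin{proposition}\label{prop:zeros}
Let $\pi(p)=0$, $f\in\Poi^1(M)$ and $A\in\GL(T_pM)$.
\begin{enumerate}
\item If $A\in\Inn_p$, then $\sup_r c_f(A,r)<\infty$. If $A=e^{\ad^*_\xi}$ with $\|\ad^*_\xi\|\leq1/4$, then $c_f(A,r)=\|D_pf\,A-D_pf\|$ for all $r$.
\item If $A^*$ is not an automorphism of $\g_p$, then $c_f(A,r)=\infty$ for all $r$.
\end{enumerate}
\end{proposition}

\begin{remark}
This covers all $A$ near $I$ when every derivation of $\g_p$ is inner, for instance when $\g_p$ is semisimple. In general the Taylor series of $\pi$ at a zero does not decide the question. For $\pi=0$ on $\Rr^2$, every $A$ near $I$ is realizable. For $\pi=e^{-1/|w|^2}\partial_{w_1}\wedge\partial_{w_2}$, a Poisson diffeomorphism $h$ satisfies $|w|^{-2}-|h(w)|^{-2}=\log\det D_wh$, which forces $D_0h$ to be orthogonal.
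\end{remark}

We turn to flows. Let $H\in C^2(M)$ and $T>0$, and suppose that $\gamma(t)=\varphi_H^t(p)$ is defined and injective on $[0,T]$. Write $\Gamma=\gamma([0,T])$ and $\Phi_t=D_p\varphi_H^t$. A function $K\in C^2(M)$ is \emph{$r$-admissible} if it vanishes outside the $r$-neighborhood of $\Gamma$ and near both endpoints of $\Gamma$, and $X_K=0$ on $\Gamma$. Then $\gamma$ is also an orbit of $H+K$. By conservation of energy,
\begin{equation}\label{eq:target}
D_p\varphi_{H+K}^T=\Phi_T\,A
\end{equation}
for some $A$ in
$$
\Pn_p^H=\{A\in\Pn_p\colon d_pH\circ A=d_pH\}.
$$
Let $c_H(A,r)$ be the infimum of $\|K\|_{C^2}$ over the $r$-admissible $K$ satisfying~\eqref{eq:target}.

We compare this cost with two finite-dimensional control problems. Let $\QQ$ be the space of symmetric maps $Q\colon T_pM\to T_p^*M$ with $QX_H(p)=0$. For $Q\in\QQ$ and $\xi\in\g_p$ put
$$
|Q|_t=\|(\Phi_t^{-1})^*Q\,\Phi_t^{-1}\|,\qquad |\xi|_t=|(\Phi_t^{-1})^*\xi|.
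$$
Taking infima over bounded measurable maps $Q\colon[0,T]\to\QQ$ and $\xi\colon[0,T]\to\g_p$, define
\begin{align*}
m_\Gamma(A)&=\inf\big\{\esssup_t|Q(t)|_t\colon \dot A_t=\sharp_pQ(t)A_t,\ A_0=I,\ A_T=A\big\},\\
\ell_\Gamma(b)&=\inf\big\{\esssup_t|\xi(t)|_t\colon \dot b_t=\ad^*_{\xi(t)}b_t,\ b_0=I,\ b_T=b\big\}.
\end{align*}

\begin{theorem}\label{thm:flows}
Let $H$ and $\Gamma$ be as above and $A\in\Pn_p^H$.
\begin{enumerate}
\item If $\bar A=I$, then
$$
\sup_{r>0}c_H(A,r)=\lim_{r\to0}c_H(A,r)=m_\Gamma(A)<\infty.
$$
\item If $\bar A\in\Inn_p\setminus\{I\}$, then
$$
\lim_{r\to0}\,r\,c_H(A,r)=(1+\sqrt2)\,\ell_\Gamma(\bar A)\in(0,\infty).
$$
\item If $\bar A\notin\Inn_p$, then $c_H(A,r)=\infty$ for every $r$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:uniform}
Let $\omega_p$ be the symplectic form of the leaf at $p$, $\Lambda=\max_\Gamma\|\nabla X_H\|$ and $0<\tau\leq T$. If $A\in G_p\cap\Pn_p^H$ and $\|A-I\|\leq1/2$, then for every $r>0$,
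$$
c_H(A,r)\leq 4\,\tau^{-1}e^{2\Lambda\tau}\,\|\omega_p\|\,\|A-I\|.
$$
\end{corollary}

This contains \cite[Theorem 2.2]{ALD}, and makes it uniform on compact regular manifolds (see Remark~\ref{rem:Poincare}).

\section{Preliminaries}\label{sec:prelims}

\subsection{Definitions}

We apply the splitting theorem of Weinstein~\cite{Weinstein} (see \cite[Theorem 1.4.5]{DZ}) with a transversal that is orthogonal to the leaf at $p$, and then make a linear change in each factor. This gives coordinates $w=(u,z)\in\Rr^{2d}\times\Rr^n$ centered at $p$ in which the metric is Euclidean at the origin and $\sharp$ is the matrix
$$
\Pi(w)=\begin{pmatrix}J&0\\0&P(z)\end{pmatrix},\qquad P(0)=0.
$$
Here $J$ is constant, invertible and antisymmetric, though not necessarily the standard matrix. In these coordinates
$$
\ad^*_\xi\zeta=(D_0P\cdot\zeta)\,\xi,
\qquad
G_p=\left\{\begin{pmatrix}\sigma&a\\0&I\end{pmatrix}\colon\sigma\in\Sp(J),\ a\in\Rr^{2d\times n}\right\},
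$$
where $\Sp(J)=\{\sigma\colon\sigma J\sigma^T=J\}$. The Lie algebra of $G_p$ consists of the matrices $\Pi(0)Q$ with $Q$ symmetric.

Given $f\in\Poi^1(M)$, write $F=D_pf$. Let $r$ be small and let $h$ be a $C^1$ diffeomorphism equal to the identity outside $B_r$. Using the Euclidean norm of the chart, put
$$
|h|_F=\sup_{w\in B_r}\|F(D_wh-I)\|.
$$
We have $h(B_r)=B_r$ and
$$
D(f\circ h)-Df=(Df\circ h)(Dh-I)+(Df\circ h-Df).
$$
Since $Df$ is continuous and $F$ is injective, it follows that
\begin{equation}\label{eq:compare}
\|f\circ h-f\|_{C^1}=(1+o(1))\,|h|_F+o(1)\qquad(r\to0),
\end{equation}
uniformly in $h$.

We will use the standard logarithmic cutoff. For $\eta>0$ there is a smooth $\chi_\eta\colon[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,1)$, with
\begin{equation}\label{eq:cutoff}
|s\chi_\eta'(s)|\leq\eta,\qquad|s^2\chi_\eta''(s)|\leq\eta.
\end{equation}
To obtain it, compose $s\mapsto-\lambda\log s$, for small $\lambda>0$, with a fixed smooth step that rises from $0$ to $1$ on $[1,2]$.

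The next fact is familiar for smooth maps. We need it in class $C^1$.

\begin{lemma}\label{lem:natural}
Let $h$ be a local $C^1$ Poisson diffeomorphism and $b\colon N_p\to N_{h(p)}$ the map induced by $D_ph$. Then $b^{-1}\ad^*_\xi\,b=\ad^*_{b^*\xi}$ for all $\xi\in\g_{h(p)}$. Equivalently, $b^*$ is a Lie algebra isomorphism.
\end{lemma}

\begin{proof}
Write $h=(U,Z)$ in splitting charts at $p$ and $h(p)$, and mark with a tilde the matrices of the second chart. The lower left block of $Dh\,\Pi=(\tilde\Pi\circ h)\,Dh^{-T}$ gives $\partial_uZ=O(|Z|)$. The lower right block of $Dh\,\Pi\,Dh^T=\tilde\Pi\circ h$ then reads
$$
\partial_zZ\,P(z)\,(\partial_zZ)^T=\tilde P(Z)+O(|Z|^2).
$$
Evaluate at $(0,s\zeta)$, divide by $s$ and let $s\to0$. We get $b\,(D_0P\cdot\zeta)\,b^T=D_0\tilde P\cdot b\zeta$, which is the claim.
\end{proof}

We also need to replace a control by a piecewise constant one without moving its endpoint.

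\begin{lemma}\label{lem:steps}
Let $\mathcal V$ be a finite-dimensional space with a continuous family of norms $|\cdot|_t$, $t\in[0,T]$, and let $\rho$ be a linear map from $\mathcal V$ onto a matrix Lie algebra $\mathfrak h$. Suppose that $\dot A_t=\rho(v(t))A_t$ and $A_0=I$, where $v$ is measurable and $\esssup|v(t)|_t<c$. For large $m$ put $\tau=T/m$ and $I_j=[(j-1)\tau,j\tau]$. Then there are $v_1,\dots,v_m\in\mathcal V$ such that
$$
|v_j|_t<c\ \text{ for }t\in I_j,\qquad A_T=e^{\tau\rho(v_m)}\cdots e^{\tau\rho(v_1)}.
$$
\end{lemma}

\begin{proof}
The equation is given by right-invariant vector fields on the connected Lie group with Lie algebra $\mathfrak h$. Solving it in the exponential chart, we find that its transition matrix over $I_j$ is $e^{\tau Y_j}$, with $Y_j\in\mathfrak h$ bounded independently of $j$ and $m$. This matrix also equals $I+\tau\rho(\hat v_j)+O(\tau^2)$, where $\hat v_j$ is the mean of $v$ on $I_j$. So $Y_j-\rho(\hat v_j)=O(\tau)$. A linear right inverse of $\rho$ gives $v_j=\hat v_j+O(\tau)$ with $\rho(v_j)=Y_j$. The bound on $v_j$ follows from the uniform continuity of the norms.
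\end{proof}

In particular, if $\dot b_t=\ad^*_{\xi(t)}b_t$ and $b_0=I$, with $\xi$ bounded, then
\begin{equation}\label{eq:length}
b_T\in\Inn_p\qquad\text{and}\qquad\ell(b_T)\leq T\sup_t|\xi(t)|.
\end{equation}

\subsection{Hamiltonian perturbation}

In this subsection $\mathcal G$ is the Lie group $G_p$ if $\pi(p)\neq0$, and $\Inn_p$ if $\pi(p)=0$.

\begin{lemma}\label{lem:small}
There is $C>0$ such that, for every $Y$ in the Lie algebra of $\mathcal G$ and every small $s>0$, some smooth Hamiltonian diffeomorphism $h$ supported in $\{|w|<s\}$ satisfies
$$
h(0)=0,\qquad D_0h=e^Y,\qquad\sup\|Dh-I\|\leq e^{C\|Y\|}-1.
$$
\end{lemma}

\begin{proof}
If $\pi(p)\neq0$, write $Y=\Pi(0)Q$ with $Q$ symmetric and linear in $Y$, and take $K=\frac12\chi_1(|w|/s)\langle Qw,w\rangle$. Then $DK=O(s\|Y\|)$ and $D^2K=O(\|Y\|)$.

If $\pi(p)=0$, write $Y=\ad^*_\xi$ with $\xi$ linear in $Y$, and take $K=\chi_1(|w|/s)\langle\xi,w\rangle$. Then $DK=O(\|Y\|)$ and $D^2K=O(\|Y\|/s)$, while $\Pi=O(s)$ on the support.

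In both cases $X_K(0)=0$, $D_0X_K=Y$ and $\|DX_K\|\leq C\|Y\|$. By Gronwall's inequality we can take $h=\varphi_K^1$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $A_t$, $t\in[0,1]$, be a path in the Lie group $\mathcal G$ with $A_0=I$ and $\|F(A_t-I)\|<\varepsilon$ for all $t$. For every $r>0$ there is a smooth Hamiltonian diffeomorphism $h$ supported in $B_r$ with
$$
h(p)=p,\qquad D_ph=A_1,\qquad\|f\circ h-f\|_{C^1}<\varepsilon.
$$
\end{lemma}

\begin{proof}
Choose $\varepsilon'$ with $\max_t\|F(A_t-I)\|<\varepsilon'<\varepsilon$. We may decrease $r$, so by~\eqref{eq:compare} it suffices to obtain $|h|_F<\varepsilon'$. For a fine partition $0=t_0<\dots<t_m=1$ we have $A_{t_j}=A_{t_{j-1}}e^{Y_j}$, with $Y_j$ in the Lie algebra and
\begin{equation}\label{eq:margin}
\|F(A_{t_{j-1}}-I)\|+\|FA_{t_{j-1}}\|\,\big(e^{C\|Y_j\|}-1\big)<\varepsilon'.
\end{equation}
Start from $h^{(0)}=\id$. Suppose that $h^{(j-1)}$ fixes $0$, has derivative $A_{t_{j-1}}$ there, and satisfies $|h^{(j-1)}|_F<\varepsilon'$. Put $h^{(j)}=h^{(j-1)}\circ h_j$, where $h_j$ is given by Lemma~\ref{lem:small} for $Y_j$ and a radius $s_j$. Outside the ball of radius $s_j$ nothing changes. Inside it,
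$$
Dh^{(j)}=(A_{t_{j-1}}+o(1))\,Dh_j\qquad(s_j\to0).
$$
By~\eqref{eq:margin}, $|h^{(j)}|_F<\varepsilon'$ for small $s_j$. Finally take $h=h^{(m)}$.
\end{proof}

\subsection{Symplectic linear algebra}

We now show that in $G_p$ the path required by Lemma~\ref{lem:path} always exists, however large $\varepsilon$ is.

\begin{lemma}\label{lem:contract}
For $\sigma$ in a dense subset of $\Sp(J)$ there is a continuous family of matrices $R_t$, $t\in[0,\infty]$, with $R_0=I$, $R_\infty=0$, $\|R_t\|\leq1$ and
$$
I+(\sigma-I)R_t\in\Sp(J).
$$
\end{lemma}

\begin{proof}
We use the Cayley transform. Let $\mathcal S$ be the space of symmetric $2d\times2d$ matrices. For invertible $W$, the matrix $I+W^{-1}$ lies in $\Sp(J)$ if and only if $(W+I)J(W+I)^T=WJW^T$, that is, $WJ+JW^T+J=0$. This says that $W$ belongs to the affine space
$$
\mathcal A=\{-\tfrac12I+JS\colon S\in\mathcal S\}.
$$
So $W\mapsto I+W^{-1}$ is a homeomorphism from the invertible elements of $\mathcal A$ onto $\{\sigma\in\Sp(J)\colon\det(\sigma-I)\neq0\}$. The latter set is dense, because $\Sp(J)$ is connected and the analytic function $\det(\sigma-I)$ does not vanish at $-I$.

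For $W\in\mathcal A$ consider the linear map
$$
L_W\colon\mathcal S\to\mathcal S,\qquad L_W(S)=W^TJS+(W^TJS)^T.
$$
Its determinant is a polynomial on $\mathcal A$. For $W=-\frac12I+\lambda J(J^TJ)^{-1}$ we have $\lambda^{-1}L_W\to2\,\id$ as $\lambda\to\infty$, so this polynomial is not zero. Hence the matrices $\sigma=I+W^{-1}$ for which $L_W$ is invertible are dense in $\Sp(J)$.

Take such a $W$, solve $L_W(S)=I$, and put $W_t=W+tJS\in\mathcal A$. For every vector $v$ and every $t\geq0$,
$$
|W_tv|^2=|Wv|^2+t|v|^2+t^2|JSv|^2.
$$
Thus $W_t$ is invertible, $\|WW_t^{-1}\|\leq1$, and $\|W_t^{-1}\|\leq t^{-1/2}$ for $t>0$. Set $R_t=WW_t^{-1}$. Then $I+(\sigma-I)R_t=I+W_t^{-1}\in\Sp(J)$.
\end{proof}

\begin{lemma}\label{lem:connected}
For every $\varepsilon>0$, the set $\{A\in G_p\colon\|F(A-I)\|<\varepsilon\}$ is path connected.
\end{lemma}

\begin{proof}
The set is open in the manifold $G_p$, so it is enough to join a dense subset of it to $I$. Let $A=\left(\begin{smallmatrix}\sigma&a\\0&I\end{smallmatrix}\right)$ with $\sigma$ as in Lemma~\ref{lem:contract}. The path
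$$
A_t=I+(A-I)\,\diag\big(R_t,(1+t)^{-1}I\big),\qquad t\in[0,\infty],
$$
goes from $A$ to $I$ inside $G_p$. The last factor has norm at most one, so $\|F(A_t-I)\|\leq\|F(A-I)\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:maps}}\label{sec:maps}

Evaluating the derivative at $p$ shows that $c_f(A,r)\geq\|F(A-I)\|$. For $A\in G_p$, Lemmas~\ref{lem:connected} and~\ref{lem:path} give the opposite inequality. This proves (1). For the remaining claims write
$$
\kappa=\|F\,\Pi(0)\|=\|\Pi(0)F^T\|>0.
$$

\subsection{The obstruction and the lower bound}

Let $r$ be small in terms of the chart, and let $g$ be as in the definition of $c_f(A,r)$. Then $h=f^{-1}\circ g$ is a $C^1$ Poisson diffeomorphism, equal to the identity outside $B_r$, with $h(0)=0$ and $D_0h=A$. Write $h^{-1}=(U,Z)$. The Poisson condition for $h^{-1}$ is
\begin{equation}\label{eq:poisson}
D(h^{-1})\,\Pi=(\Pi\circ h^{-1})\,(Dh\circ h^{-1})^T.
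\end{equation}

Choose a unit vector $e$ with $|\Pi(0)F^Te|=\kappa$. Write $F^Te=(\alpha,\alpha')\in\Rr^{2d}\times\Rr^n$ and $v=J\alpha$, so that $|v|=\kappa$. Apply~\eqref{eq:poisson} to $(\alpha,0)$ and take the $z$-component. We obtain
\begin{equation}\label{eq:transport}
\partial_uZ\,v=P(Z)\,\theta,
\end{equation}
where the continuous function $\theta$ is the $z$-component of $(Dh\circ h^{-1})^T(\alpha,0)$.

Choose $\tau=(1+o(1))\,r/\kappa$ so that $(-\tau v,0)$ lies outside the closure of $B_r$, and let $u(t)=(t-\tau)v$ for $t\in[0,\tau]$. For small $z$, integration of~\eqref{eq:transport} gives
\begin{equation}\label{eq:integral}
Z(u(t),z)=z+\int_0^tP\big(Z(u(t'),z)\big)\,\theta(u(t'),z)\,dt'.
\end{equation}
Since $P(0)=0$, Gronwall's inequality yields $Z(u(t),0)=0$. Now put $z=s\zeta$ in~\eqref{eq:integral}, divide by $s$ and let $s\to0$. The quotient $Z(u(t),s\zeta)/s$ converges uniformly to $b_t\zeta$, where $b_t=\partial_zZ(u(t),0)$. Therefore
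$$
\dot b_t=\ad^*_{\xi(t)}b_t,\qquad\xi(t)=\theta(u(t),0),\qquad b_0=I,\qquad b_\tau=\bar A^{-1}.
$$
By~\eqref{eq:length} we have $\bar A\in\Inn_p$, which proves (3), and also
\begin{equation}\label{eq:lower}
\ell(\bar A)\leq\tau\sup_t|\xi(t)|.
\end{equation}

It remains to estimate $\xi$. Let $D_t$ be the matrix $Dh\circ h^{-1}$ at $(u(t),0)$. At this point $P(Z)=0$, so $\partial_uZ=0$ by~\eqref{eq:poisson}. Hence $D_t$ is block triangular, with lower right block $b_t^{-1}$. The vector $\xi(t)$ is the $z$-component of
$$
(D_t-I)^T(\alpha,0)=\big(F(D_t-I)\big)^Te-(D_t-I)^T(0,\alpha').
$$
As $F$ is injective, the left side shows that $|\xi(t)|\leq C|h|_F$. Here and below $C$ denotes constants independent of $h$ and $r$. Consequently $\|b_t^{-1}-I\|\leq e^{Cr|h|_F}-1$. The right side then gives the sharper bound
$$
|\xi(t)|\leq|h|_F+|\alpha'|\,\big(e^{Cr|h|_F}-1\big).
$$
Along any sequence of such maps with $r\to0$ and $r|h|_F$ bounded, \eqref{eq:lower} becomes $\kappa\,\ell(\bar A)\leq r|h|_F+o(1)$. By~\eqref{eq:compare},
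$$
\liminf_{r\to0}\,r\,c_f(A,r)\geq\kappa\,\ell(\bar A).
$$

\subsection{The upper bound}

Fix $\eta\in(0,1)$ and write
$$
\bar A=e^{\ad^*_{\xi_1}}\cdots e^{\ad^*_{\xi_m}},\qquad\xi_j\neq0,\qquad L=\sum_j|\xi_j|<\ell(\bar A)+\eta.
$$
Let $R=(1-\eta)r$, and define radii $R=\varrho_0>\dots>\varrho_m=0$ by $\varrho_{j-1}-\varrho_j=R|\xi_j|/L$. Choose smooth radial functions $\beta_j\colon\Rr^{2d}\to[0,1]$, equal to $1$ near $\{|u|\leq\varrho_j\}$ and to $0$ near $\{|u|\geq\varrho_{j-1}\}$, with
$$
|D\beta_j|\leq\frac{(1+\eta)L}{R\,|\xi_j|}.
$$
For $s>0$ put $\psi_j(z)=\chi_\eta(|z|/s)\langle\xi_j,z\rangle$. By~\eqref{eq:cutoff},
$$
|\psi_j|\leq s|\xi_j|,\qquad|D\psi_j|\leq(1+\eta)|\xi_j|.
$$

Let $h_j$ be the time-one map of the Hamiltonian $\beta_j(u)\psi_j(z)$, and let $h=h_1\circ\dots\circ h_m$. If $r$ is small and $s$ is small compared with $r$, then $h$ is supported in $B_r$. It fixes the origin, and $D_0h=\diag(I,\bar A)$.

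Both $\beta_j$ and $\psi_j$ are first integrals of their product, so
$$
h_j(u,z)=\big(\varphi_{\beta_j}^{\psi_j(z)}(u),\ \varphi_{\psi_j}^{\beta_j(u)}(z)\big),
$$
where the flows are taken in the two factors. Since $\beta_j$ is radial and $J$ is antisymmetric, each $h_j$ preserves $|u|$. Near the shell $\varrho_j\leq|u|\leq\varrho_{j-1}$ we have $\beta_i=0$ for $i>j$ and $\beta_i=1$ for $i<j$. There the two components of $h$ are thus
$$
h^u=\varphi_{\beta_j}^{\psi_j(z)}(u),\qquad
h^z=\varphi_{\psi_1}^1\circ\dots\circ\varphi_{\psi_{j-1}}^1\circ\varphi_{\psi_j}^{\beta_j(u)}(z).
$$

As in Lemma~\ref{lem:small}, the fields $X_{\psi_i}$ are $O(s)$ and their derivatives are bounded independently of $s$. So $\partial_zh^z$ is bounded independently of $r$ and $s$. For fixed $r$, we have $\partial_uh^z\to0$ and $\partial_uh^u\to I$ uniformly as $s\to0$. The only large block is
$$
\partial_zh^u\,\zeta=(D\psi_j\cdot\zeta)\,X_{\beta_j}(h^u),
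$$
and it satisfies
$$
|F(\partial_zh^u\,\zeta,0)|\leq\kappa\,\sup|D\beta_j|\,\sup|D\psi_j|\,|\zeta|\leq\frac{\kappa(1+\eta)^2L}{R}\,|\zeta|.
$$
Choosing $s$ small for each $r$, we get $|h|_F\leq\kappa(1+\eta)^2L/R+O(1)$.

Finally, $(D_0h)^{-1}A\in G_p$. Part (1), applied to $f\circ h$, corrects the derivative at $p$ and gives
$$
c_f(A,r)\leq\|f\circ h-f\|_{C^1}+\|FA-F\,\diag(I,\bar A)\|.
$$
By~\eqref{eq:compare},
$$
\limsup_{r\to0}\,r\,c_f(A,r)\leq\kappa\,\frac{(1+\eta)^2}{1-\eta}\,\big(\ell(\bar A)+\eta\big).
$$
Letting $\eta\to0$ completes the proof of (2). All the perturbations we have built are compositions of $f$ with smooth Hamiltonian diffeomorphisms, which gives the last assertion of the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:zeros}}

Claim (2) is Lemma~\ref{lem:natural} applied to $f^{-1}\circ g$. The first part of (1) is Lemma~\ref{lem:path} for any path from $I$ to $A$ in $\Inn_p$.

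Suppose that $Y=\ad^*_\xi$ has norm at most $1/4$. Then $\|e^{sY}-I\|\leq1/3$ for $s\in[0,1]$. Put $V_t=\int_0^te^{sY}ds$, so that $\|V_1^{-1}\|\leq3/2$ and $e^{tY}-I=(e^Y-I)V_tV_1^{-1}$. From
$$
V_t-tV_1=(1-t)\int_0^t(e^{sY}-I)\,ds-t\int_t^1(e^{sY}-I)\,ds
$$
we get $\|V_tV_1^{-1}\|\leq t+t(1-t)\leq1$. Hence $\|F(e^{tY}-I)\|\leq\|F(e^Y-I)\|$ on $[0,1]$, and Lemma~\ref{lem:path} gives the stated value of the cost. \qed

\section{Hamiltonian flows in Poisson manifolds}\label{sec:flows}

Let $K$ be $r$-admissible, and write
$$
\xi_t=d_{\gamma(t)}K\in\g_{\gamma(t)},\qquad S_t=(\nabla dK)_{\gamma(t)},\qquad D_p\varphi_{H+K}^t=\Phi_tA_t.
$$
The variational equation is $\dot A_t=\Phi_t^{-1}(\nabla X_K)_{\gamma(t)}\Phi_tA_t$. The maps $\varphi_H^t$ are local $C^1$ Poisson diffeomorphisms, as one sees by approximating $H$ in $C^2$ by smooth functions. Therefore
\begin{equation}\label{eq:var}
\dot A_t=\big(\sharp_p\,\Phi_t^*S_t\Phi_t+O(|\xi_t|)\big)A_t,
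\end{equation}
where the error term comes from $\nabla\sharp$ and its constant does not depend on $K$. On the normal space, Lemma~\ref{lem:natural} gives the exact equation
\begin{equation}\label{eq:varnormal}
\frac{d}{dt}\bar A_t=\ad^*_{\Phi_t^*\xi_t}\bar A_t.
\end{equation}

\subsection{Coordinates along the orbit}

Flowbox coordinates for a $C^2$ Hamiltonian are in general only $C^1$. We use the following ones instead, which need not respect $\pi$.

\begin{lemma}\label{lem:coords}
Let $e_1(t),\dots,e_k(t)$, with $k=\dim M-1$, be a $C^1$ frame of the annihilator of $\dot\gamma(t)$. There are $C^2$ coordinates $(t,x)\in\Rr\times\Rr^k$ near $\Gamma$ such that $\gamma(t)=(t,0)$ and $dx_i=e_i(t)$ at $\gamma(t)$.
\end{lemma}

\begin{proof}
The curve $\gamma$ extends to a slightly longer embedded $C^2$ arc. A transversal $C^2$ frame and the exponential map give $C^2$ coordinates $(t,y)$ in which $\gamma(t)=(t,0)$. Write $e_i=\sum_je_{ij}(t)\,dy_j$, and extend the $e_{ij}$ to $C^1$ functions on $\Rr$. The functions
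$$
x_i=\sum_j\int_t^{t+y_j}e_{ij}(s)\,ds
$$
are $C^2$, vanish on the arc, and have the required differentials. The inverse function theorem concludes the proof.
\end{proof}

\subsection{The optimal bump function}

The next two lemmas account for the constant $1+\sqrt2$.

\begin{lemma}\label{lem:Landau}
As $r\to0$, uniformly over the $r$-admissible functions $K$,
$$
\sup_t|\xi_t|\leq(\sqrt2-1+o(1))\,r\,\|K\|_{C^2}.
$$
\end{lemma}

\begin{proof}
We have $\xi_t(\dot\gamma)=-dH(X_K)=0$. So $K=0$ on $\Gamma$, and the gradient of $K$ is orthogonal to $\Gamma$. Suppose that $\xi_t\neq0$, and let $\psi(s)$ be the value of $K$ along the unit speed geodesic leaving $\gamma(t)$ in the direction of this gradient. As $\Gamma$ is a compact embedded arc, the geodesic is at distance greater than $r$ from $\Gamma$ at a time $R=(1+o(1))r$, uniformly in $t$ and in the direction. Thus $\psi(0)=\psi(R)=\psi'(R)=0$, and so $\int_0^Rs\psi''(s)\,ds=0$. It follows that
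$$
|\xi_t|=\psi'(0)=\int_0^R\Big(\frac{\sqrt2\,s}{R}-1\Big)\psi''(s)\,ds\leq(\sqrt2-1)\,R\,\|K\|_{C^2}.
$$
\end{proof}

\begin{lemma}\label{lem:bump}
For every $\mu>1+\sqrt2$ there is a smooth odd function $\Psi$ on $\Rr^k$, supported in the open unit ball, with $d_0\Psi=dx_1$ and $\|D^2\Psi\|\leq\mu$.
\end{lemma}

\begin{proof}
We use the theorem of Wells \cite[Theorem 2]{Wells} (see also \cite[Theorem 3.4]{ALM}). Let $\psi$ and $v$ be a function and a vector field on a subset of $\Rr^k$, and let $\mu_0>0$. Assume that for all $x,y$ in this subset,
$$
\psi(y)\leq\psi(x)+\tfrac12\langle v(x)+v(y),y-x\rangle+\tfrac{\mu_0}4|x-y|^2-\tfrac1{4\mu_0}|v(x)-v(y)|^2.
$$
Then $\psi$ has a $C^1$ extension to $\Rr^k$ whose gradient extends $v$ and is $\mu_0$-Lipschitz.

Take the subset $\{0\}\cup\{|x|\geq1\}$, with $\psi=0$, $v(0)=(1,0,\dots,0)$ and $v=0$ elsewhere. The condition reduces to $\mu_0^2s^2-2\mu_0s-1\geq0$ for $s\geq1$, which holds for $\mu_0=1+\sqrt2$.

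Replace the extension by its odd part and convolve it with a narrow even mollifier. The Lipschitz constant of the gradient does not increase, while the radius of the support and the gradient at $0$ change arbitrarily little. We restore these two by an orthogonal map, a dilation and multiplication by a constant, all close to the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flows}}

Claim (3) follows from~\eqref{eq:varnormal} and~\eqref{eq:length}.

\subsubsection*{The upper bound in (1)}
Since $X_H(p)\neq0$, the $u$-component $\alpha$ of $d_pH$ is not zero. The group $G_p\cap\Pn_p^H$ is defined in $G_p$ by $\sigma^T\alpha=\alpha$ and $a^T\alpha=0$. The stabilizer of a nonzero covector in the symplectic group is a semidirect product of $\Sp(2d-2,\Rr)$ with a Heisenberg group, so $G_p\cap\Pn_p^H$ is connected. Its Lie algebra is $\sharp_p\QQ$, because for symmetric $Q$ the condition $d_pH\circ\sharp_pQ=0$ means $QX_H(p)=0$. Hence $m_\Gamma(A)<\infty$.

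Let $c>m_\Gamma(A)$. Lemma~\ref{lem:steps} gives $Q_j\in\QQ$ with $|Q_j|_t<c$ on $I_j$ and
$$
A=e^{\tau\sharp_pQ_m}\cdots e^{\tau\sharp_pQ_1}.
$$
Choose smooth $\lambda_j\geq0$, supported in the interior of $I_j$, with $\int\lambda_j=\tau$ and $\lambda_j(t)|Q_j|_t<c$. Apply Lemma~\ref{lem:coords} to a frame of the form $e_i(t)=(\Phi_t^{-1})^*e_i(0)$. As $Q_jX_H(p)=0$, we can write $Q_j=\sum_{i,l}q_j^{il}\,e_i(0)\otimes e_l(0)$. Define
$$
K_0=\frac12\sum_{j,i,l}\lambda_j(t)\,q_j^{il}\,x_ix_l,\qquad K=\chi_\eta(|x|/s)\,K_0.
$$
For small $s$ the function $K$ is $r$-admissible. It has $\xi_t=0$ and $\Phi_t^*S_t\Phi_t=\sum_j\lambda_j(t)Q_j$. By~\eqref{eq:var}, $A_T=A$.

Since $K_0=O(|x|^2)$ and $dK_0=O(|x|)$, the bounds~\eqref{eq:cutoff} give
$$
|K|+|dK|=O(s),\qquad\nabla dK=\chi_\eta(|x|/s)\,\nabla dK_0+O(\eta),
$$
with constants independent of $s$ and $\eta\leq1$. The tensor $\nabla dK_0$ is continuous and has norm less than $c$ on $\Gamma$. So $\|K\|_{C^2}<c$ for small $\eta$ and $s$. This proves that $c_H(A,r)\leq m_\Gamma(A)$ for all $r$.

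\subsubsection*{The lower bound in (1)}
The cost is nonincreasing in $r$, so it tends to its supremum $c_0\leq m_\Gamma(A)$ as $r\to0$. Take $r_\nu\to0$ and $r_\nu$-admissible functions $K^\nu$ satisfying~\eqref{eq:target}, with $\|K^\nu\|_{C^2}\to c_0$. By Lemma~\ref{lem:Landau}, $\xi_t^\nu\to0$ uniformly.

We work in a parallel orthonormal frame along $\gamma$. After passing to a subsequence, $S^\nu$ converges weak-$*$ in $L^\infty$ to a symmetric $S$ with $\esssup\|S_t\|\leq c_0$. The functions $S_t^\nu\dot\gamma=\frac d{dt}\xi_t^\nu$ tend to zero as distributions, so $S_t\dot\gamma=0$ almost everywhere. Thus $Q(t)=\Phi_t^*S_t\Phi_t$ lies in $\QQ$, and $|Q(t)|_t\leq c_0$.

By~\eqref{eq:var} the paths $A_t^\nu$ are uniformly Lipschitz, and we may assume that they converge uniformly to a path $A_t$. Passing to the limit in the integral form of~\eqref{eq:var} gives $\dot A_t=\sharp_pQ(t)A_t$, with $A_0=I$ and $A_T=A$. Hence $m_\Gamma(A)\leq c_0$.

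\subsubsection*{The lower bound in (2)}
The norms $|\cdot|_t$ are uniformly equivalent, so $\ell_\Gamma(\bar A)$ is finite, and it is positive by~\eqref{eq:length}. If $K$ is admissible and satisfies~\eqref{eq:target}, then~\eqref{eq:varnormal} shows that $\ell_\Gamma(\bar A)\leq\sup_t|\xi_t|$. Lemma~\ref{lem:Landau} gives
$$
\liminf_{r\to0}\,r\,c_H(A,r)\geq(1+\sqrt2)\,\ell_\Gamma(\bar A).
$$

\subsubsection*{The upper bound in (2)}
Fix $c>\ell_\Gamma(\bar A)$, $\mu>1+\sqrt2$ and $\eta\in(0,1)$. Lemma~\ref{lem:steps} gives $\theta_j\in\g_p$ with $|\theta_j|_t<c$ on $I_j$ and
$$
\bar A=e^{\tau\ad^*_{\theta_m}}\cdots e^{\tau\ad^*_{\theta_1}}.
$$
We discard the indices with $\theta_j=0$. For the others, choose smooth $\lambda_j$ supported in the interior of $I_j$ with
$$
0\leq\lambda_j\leq c,\qquad\int\frac{\lambda_j(t)}{|\theta_j|_t}\,dt=\tau.
$$
The unit covector $e_1(t)=(\Phi_t^{-1})^*\theta_j/|\theta_j|_t$ lies in $\g_{\gamma(t)}$, so it annihilates $\dot\gamma(t)$. Complete it to a $C^1$ orthonormal frame of the annihilator. In the corresponding coordinates of Lemma~\ref{lem:coords}, which depend on $j$ but not on $r$, put
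$$
K_j=\lambda_j(t)\,R\,\Psi(x/R),\qquad R=(1-\eta)r,
$$
with $\Psi$ from Lemma~\ref{lem:bump}.

On the support of $K_j$ the distance to $\Gamma$ is $(1+o(1))|x|$, because the $dx_i$ are orthonormal on $\Gamma$. For small $r$ the supports are therefore disjoint and $K=\sum_jK_j$ is $r$-admissible. Moreover, $K$ and $dK$ are bounded as $r\to0$, and
$$
\nabla dK_j=\frac{\lambda_j(t)}R\sum_{i,l}(\partial_i\partial_l\Psi)(x/R)\,dx_i\otimes dx_l+O(1).
$$
So $\|K\|_{C^2}\leq(c\mu+o(1))/R$.

Since $\Psi$ is odd, $K_j$ has the same $2$-jet along $\Gamma$ as $\lambda_j(t)x_1$. Hence the maps $D_p\varphi_{H+K}^t=\Phi_tA_t$ do not depend on $r$. On $I_j$ we have $\Phi_t^*\xi_t=\lambda_j(t)\theta_j/|\theta_j|_t$, so $\bar A_T=\bar A$ by~\eqref{eq:varnormal}. Thus $A_T^{-1}A\in G_p\cap\Pn_p^H$.

Now apply (1) to the Hamiltonian $H+K$ and the map $A_T^{-1}A$. The resulting bound depends only on $\gamma$ and on the linearized flow of $H+K$ along it, so it is independent of $r$. A sum of $r$-admissible functions is $r$-admissible, and we conclude that
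$$
c_H(A,r)\leq\frac{c\mu+o(1)}{(1-\eta)r}+O(1).
$$
Letting $c\to\ell_\Gamma(\bar A)$, $\mu\to1+\sqrt2$ and $\eta\to0$ completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:uniform}}

Let $Y=\log A$, given by its power series in $A-I$. Then $\|Y\|\leq2\|A-I\|$, the image of $Y$ lies in $E_p$, and $d_pH\circ Y=0$. The relation $\sigma J=J\sigma^{-T}$ passes to principal logarithms, so the upper left block of $Y$ is $JS$ with $S$ symmetric. Write
$$
Y=\begin{pmatrix}JS&JB\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}S&B\\B^T&0\end{pmatrix}.
$$
Then $\sharp_pQ=Y$, $Q\in\QQ$ and $\|Q\|\leq2\|J^{-1}\|\,\|Y\|=2\|\omega_p\|\,\|Y\|$. The control equal to $Q/\tau$ on $[0,\tau]$ and to $0$ afterwards steers $I$ to $A$. Since $\|\Phi_t^{-1}\|\leq e^{\Lambda t}$, the estimate follows from Theorem~\ref{thm:flows}(1). \qed

\begin{remark}\label{rem:Poincare}
Let $\Sigma$ and $\Sigma'$ be transversals at the endpoints of $\Gamma$, inside the energy level of the leaf, and let $P_H$ be the Poincar\'e map between them along $\Gamma$. Given $A'\in\Sp(T_p\Sigma)$, extend it by the identity on the symplectic complement of $T_p\Sigma$ in $E_p$ and on $E_p^\perp$. The extension $A$ belongs to $G_p\cap\Pn_p^H$, and~\eqref{eq:target} gives $D_pP_{H+K}=D_pP_H\,A'$.

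If $\Sigma$ is orthogonal to $X=X_H(p)/|X_H(p)|$, that complement is spanned by $X$ and $\sharp_p\langle X,\cdot\rangle$, and $\omega_p=\pm1$ on this pair. Hence
$$
\|A-I\|\leq(2+\|\omega_p\|\,\|\sharp_p\|)\,\|A'-I\|.
$$
On a compact regular Poisson manifold all the constants involved are bounded. So there is $c=c(H)>0$ such that, for small $\varepsilon$, every $A'$ with $\|A'-I\|<c\,\varepsilon$ is realized with $\|K\|_{C^2}<\varepsilon$. This holds along every injective orbit segment with $T\geq1$, in a tube of any radius.
\end{remark}

\end{document}
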